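\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\pG}{\partial\Gamma}
\newcommand{\vg}{\mathsf{g}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\scrH}{\mathscr{H}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\gpr}[2]{(#1\mid #2)}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title[A sharp correspondence for reparameterizations]{A sharp correspondence between reparameterizations of geodesic flows and invariant metrics}
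\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cantrell, Mart\'inez-Granado and Reyes embedded the space of continuous reparameterizations of the geodesic flow of a torsion-free hyperbolic group into the completion of its space of asymmetric metric structures. We prove that this map is a bijection for every non-elementary hyperbolic group, and that it matches each modulus of continuity of a time change with the same modulus for Busemann functions. H\"older reparameterizations correspond exactly to strongly hyperbolic metrics. Gromov hyperbolic metrics lie between the Dini and the log-H\"older reparameterizations, and both bounds are optimal. Unless the group is virtually free, the best modulus of continuity of a time change with integer periods is exactly $1/\log(1/r)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a non-elementary hyperbolic group with identity $o$, and let $(X,\vg)$ be its geodesic flow. If $\G$ is the fundamental group of a closed negatively curved manifold, we can take $X$ to be the unit tangent bundle of the universal cover. In general $X$ is Mineyev's flow space. A \emph{reparameterization} is a continuous $\G$-equivariant flow $\Psi$ on $X$ with the same oriented orbits as $\vg$. It has a period $\sfL_\Psi[g]$ for each conjugacy class $[g]$ of infinite order elements. Reparameterizations up to weak conjugacy and rescaling form a space $\Par$, with subspaces $\Par^s$ and $\Par^h$ of reversible and H\"older classes.

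A second source of functions on conjugacy classes is the set $\calH_\G^{++}$. Up to bounded error, it consists of the left-invariant, possibly asymmetric, hyperbolic pseudometrics $\psi$ on $\G$ that are quasi-isometric to a word metric. Each has a stable translation length $\ell_\psi$. The rough similarity classes form a metric space $\scrH_\G^{++}$, and the symmetric ones form a subspace $\scrD_\G$. We write $\MC(\cdot)$ for the metric completion.

For torsion-free $\G$, the main theorem of Cantrell, Mart\'inez-Granado and Reyes \cite{CMR} says that matching periods with translation lengths defines an injection
\[
\Theta:\Par\longrightarrow \MC(\scrH_\G^{++}),\qquad
\Theta(\Par^s)=\MC(\scrD_\G),\qquad \Theta(\Par^h)\subset\scrH_\G^{++}.
\]
They deduce that there are continuous reparameterizations with integer periods. Their theorem does not determine the image of $\Theta$, the image of $\Par^h$, or the preimage of $\scrH_\G^{++}$. It also gives no regularity beyond continuity for the flow attached to a metric. We settle these four points.

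\subsection{The complete dictionary}
A \emph{potential} is a continuous $\G$-invariant function on $X$. A positive potential $F$ \emph{generates} the reparameterization that moves with speed $1/F$. Bounded distortion, used below, is a form of the Bowen property; see Definition~\ref{def:dist}.

\begin{mainthm}[Complete dictionary]\label{A}
For every non-elementary hyperbolic group $\G$, the map $\Theta:\Par\to\MC(\scrH_\G^{++})$ is well defined and bijective. Moreover:
\begin{enumerate}
\item \textup{(Symmetric metrics)} $\Theta(\Par^s)=\MC(\scrD_\G)$.
\item \textup{(Strongly hyperbolic metrics)} $\Theta(\Par^h)$ is the set of classes of strongly hyperbolic pseudometrics in $\calH_\G^{++}$.
\item \textup{(Hyperbolic metrics)} $\Theta([\Psi])\in\scrH_\G^{++}$ if and only if $\sfL_\Psi$ is the pointwise limit of the period functions of a sequence of positive H\"older potentials with uniformly bounded distortion.
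\end{enumerate}
\end{mainthm}

The dictionary respects every degree of regularity between continuous and H\"older. A \emph{modulus} is a non-decreasing function $\omega:(0,1]\to(0,\infty)$ with $\omega(0^+)=0$ and $\inf_r\omega(r)/r>0$. A function is \emph{$\omega$-continuous} if its oscillation at scale $r$ is at most $C\omega(r^a)$ for some $C,a>0$. We allow the exponent $a$ because the metrics on $X$ and $\pG$ are only natural up to H\"older equivalence. On $\G$ and $\pG$ the scale is the visual one; see Section~\ref{sub:moduli}. A reparameterization is $\omega$-continuous if it is generated by an $\omega$-continuous potential, and $\Par^\omega$ is the set of classes of these. The \emph{Busemann functions} of $\psi$ are the functions $y\mapsto\psi(g,y)-\psi(o,y)$ on $\G$, for $g\in\G$.

\begin{mainthm}[Dictionary for every modulus]\label{B}
Let $\omega$ be any modulus. Let $\ell$ be a function on the conjugacy classes of infinite order elements that is bounded below by a positive multiple of the stable word length. The following are equivalent.
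\begin{enumerate}
\item[(a)] $\ell$ is the period function of an $\omega$-continuous reparameterization.
\item[(b)] $\ell=\ell_\psi$ for a left-invariant pseudometric $\psi$ that is quasi-isometric to a word metric and has $\omega$-continuous Busemann functions.
\item[(c)] $\ell$ is the period function of an $\omega$-continuous cocycle $\G\times\pG\to\R$.
\end{enumerate}
If $\ell[g]=\ell[g^{-1}]$ for all $g$, the reparameterization can be taken reversible and $\psi$ symmetric.
\end{mainthm}

In particular, the points of $\MC(\scrH_\G^{++})$ are exactly those represented by pseudometrics whose Busemann functions extend continuously to $\G\cup\pG$ (Corollary~\ref{cor:MC}).

\subsection{Optimal regularity}
The next result locates the hyperbolic metrics on this scale. Its two conditions exclude each other, so no modulus describes $\scrH_\G^{++}$ exactly.

\begin{mainthm}[Sharp thresholds]\label{C}
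Let $\omega$ be a concave modulus. Then:
\begin{enumerate}
\item $\scrH_\G^{++}\subset\Theta(\Par^\omega)$ if and only if $\liminf_{r\to0}\omega(r)\log(1/r)>0$.
\item $\Theta(\Par^\omega)\subset\scrH_\G^{++}$ if and only if $\omega$ is \emph{Dini}, that is, $\int_0^1\omega(r)\,dr/r<\infty$.
\end{enumerate}
The same holds for $\scrD_\G$ and reversible reparameterizations.
\end{mainthm}

The Liv\v{s}ic argument against integer periods sums the oscillation of the potential along asymptotic orbits, so it needs the Dini condition. The true threshold lies further out.

\begin{mainthm}[Integer periods]\label{D}
Suppose that $\G$ is not virtually free, and let $\omega$ be any modulus. There is an $\omega$-continuous reparameterization with all periods in $\Z$ if and only if
\[
\liminf_{r\to0}\omega(r)\log(1/r)>0 .
\]
\end{mainthm}

For example, on a closed negatively curved manifold the stable length of any word metric is the period function of a positive potential $F$ with
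\[
\frac{C^{-1}}{\log(1/r)}\le \sup_{d(v,w)\le r}|F(v)-F(w)|\le\frac{C}{\log(1/r)}\qquad\text{for all small }r.
\]
Every potential with these periods satisfies a lower bound of this form. The hypothesis on $\G$ is needed: a virtually free group acts geometrically on a simplicial tree, and Theorem~\ref{A}(2) then gives H\"older examples.

\subsection{Related work}
The closest work is \cite{CMR}. For torsion-free groups it contains the injectivity of $\Theta$ and Theorem~\ref{A}(1). It also shows that Bowen potentials give hyperbolic metrics, following Connell and Muchnik \cite{CM}, which essentially covers the ``if'' part of Theorem~\ref{C}(2). It further shows that symmetric strongly hyperbolic metrics give H\"older potentials; see also \cite{JM}. For H\"older regularity, the equivalence of (a) and (c) in Theorem~\ref{B} is Ledrappier's correspondence \cite{Led,Sam}. The description of weak conjugacy by periods goes back to Tholozan \cite{Tho}.

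In \cite{CMR} potentials are produced from metrics through the density of Green metrics and the metric-Anosov property. We use neither. We use instead a quantitative form of the telescoping argument of Cuneo \cite{Cun}, whose theorem was studied for flows by Holanda \cite{Hol}. Surjectivity alone is a soft consequence of that method. Theorem~\ref{A}(3) is related to the measurable Bowen potentials that Carrasco and Rodriguez-Hertz attach to quasimorphisms \cite{CRH}, and to the completeness of quasimorphisms of bounded defect on subshifts \cite{CCCR}.

The main construction here goes from potentials to pseudometrics. It uses a minimization in the spirit of Ma\~n\'e's action potential, with estimates that can be summed over all scales. The obstruction in Theorem~\ref{D} extends the one found by Gou\"ezel, Math\'eus and Maucourant for H\"older cocycles \cite[Proposition~3.2]{GMM}; see also \cite{Can} and \cite[Section~5]{BCZZ}. We borrow their use of a path in $\pG$. At our regularity the limit defining a cross-ratio need not exist, so we argue at one scale at a time.

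\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:flow} collects the facts we need about the flow. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{sec:dict}, and Theorems~\ref{C} and~\ref{D} in Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hyperbolic groups}
Fix a word length $|\cdot|$ on $\G$, and let $\gpr{x}{y}$ be its Gromov product at $o$, extended to $\G\cup\pG$. An infinite order element $g$ has repelling and attracting points $g^-,g^+$. Two such elements that share one fixed point share both. We use freely the Morse lemma, approximation by trees, and the local-to-global property of quasigeodesics \cite{GH}. The letters $C$ and $a$ denote large and small positive constants that may change from line to line. Pseudometrics need not be symmetric.

\subsection{Hyperbolic metric potentials}
We follow \cite{CRS} and \cite[Section~2]{CMR}. The vector space $\calH_\G$ consists of the left-invariant functions $\psi:\G\times\G\to\R$ such that for each $A$ there is $D$ with
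\begin{equation}\label{eq:defect}
|\psi(x,z)-\psi(x,y)-\psi(y,z)|\le D
\end{equation}
whenever $y$ is within $A$ of a geodesic from $x$ to $z$. Such a $\psi$ is coarsely Lipschitz in each variable. Its stable length $\ell_\psi[g]=\lim_n\psi(o,g^n)/n$ satisfies
\begin{equation}\label{eq:axis}
|\psi(o,g)-\ell_\psi[g]|\le D'(A)\qquad\text{if }\gpr{g^-}{g^+}\le A.
\end{equation}
The cone $\calH_\G^{++}$ is defined by the further condition $\psi(o,g)\ge|g|/C-C$. Each of its elements is at bounded distance from a pseudometric, and $\calD_\G$ is the set of symmetric pseudometrics in it.

Put $\hat\psi(x,y)=\psi(y,x)$ and $\gpr{x}{y}_w^\psi=\frac12(\psi(x,w)+\psi(w,y)-\psi(x,y))$. If $\psi\in\calH_\G^{++}$ is a pseudometric, then $\bar\psi=(\psi+\hat\psi)/2\in\calD_\G$ is hyperbolic and roughly geodesic. If $m$ is a center of the triangle $w,x,y$, then \eqref{eq:defect} gives
\begin{equation}\label{eq:center}
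\gpr{x}{y}_w^\psi=\bar\psi(w,m)+O(1)=\gpr{x}{y}_w^{\bar\psi}+O(1).
\end{equation}
We call $\psi$ \emph{strongly hyperbolic} \cite{NS} if for some $\eta>0$ and all $w,x,y,z$,
\begin{equation}\label{eq:strong}
e^{-\eta\gpr{x}{z}_w^\psi}\le e^{-\eta\gpr{x}{y}_w^\psi}+e^{-\eta\gpr{y}{z}_w^\psi}.
\end{equation}

Length functions are always considered on conjugacy classes of infinite order elements. A point of $\scrH_\G^{++}$ is determined by the homothety class of $\ell_\psi$, and the metric on $\scrH_\G^{++}$ is
\[
\Delta(\ell,\ell')=\log\big(\sup(\ell/\ell')\cdot\sup(\ell'/\ell)\big).
\]
Let $\ell_0$ be the stable length of a reference metric in $\calD_\G$, chosen in Section~\ref{sec:flow}, and put $\|\ell\|=\sup|\ell|/\ell_0$. By the formula for $\Delta$, the completion $\MC(\scrH_\G^{++})$ is the set of homothety classes of functions $\ell$ with $\inf\ell/\ell_0>0$ that are norm limits of functions $\ell_\psi$, $\psi\in\calH_\G^{++}$. In these terms $\Theta([\Psi])$ is the class of $\sfL_\Psi$.

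\subsection{Moduli and cocycles}\label{sub:moduli}
A function $f$ on $\G$ or on $\pG$ is $\omega$-continuous if there are $C,a>0$ with
\[
|f(y)-f(y')|\le C\,\omega(e^{-a\gpr{y}{y'}})\qquad\text{for }y\ne y'.
\]
An $\omega$-continuous function on $\G$ extends continuously to $\G\cup\pG$, and its boundary values are $\omega$-continuous. H\"older functions are $\omega$-continuous for every modulus.

A \emph{cocycle} is a continuous map $\sigma:\G\times\pG\to\R$ with $\sigma(gh,\xi)=\sigma(g,h\xi)+\sigma(h,\xi)$. Its period function is $\sfL_\sigma[g]=\sigma(g,g^+)$. It is $\omega$-continuous if every $\sigma(g,\cdot)$ is.

\section{The flow space}\label{sec:flow}

\subsection{Basic properties}
We use only the following properties of $(X,d,\vg)$. They are classical in the manifold case, with $d$ the Sasaki metric. For Mineyev's space they are contained in \cite[Theorem~60]{Min}, where torsion is allowed; see also \cite[Theorem~4.1]{CMR}.
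\begin{enumerate}
\item[(F1)] $X$ is a proper hyperbolic metric space. The group $\G$ acts on it isometrically, properly and cocompactly, and orbit maps are quasi-isometries. The action commutes with $\vg$ and with an isometric involution $\iota$ that reverses $\vg$. There is a homeomorphism $X\cong\partial^2\G\times\R$, where $\partial^2\G$ is the set of pairs of distinct boundary points, under which $\vg$ is translation. The flow line over $(\xi,\xi')$ is a unit speed geodesic from $\xi$ to $\xi'$.
\item[(F2)] There are $C,\kappa>0$ such that every $\vg_t$ is $Ce^{\kappa|t|}$-Lipschitz.
\item[(F3)] Write $v^\pm$ for the endpoints of the flow line of $v$. There is $\lambda>0$, and for each $A$ there is $C$, such that if $v^+=w^+$ and $d(v,w)\le A$, then for some $|s|\le C$ we have $d(\vg_tv,\vg_{t+s}w)\le Ce^{-\lambda t}$ for all $t\ge0$.
\end{enumerate}
Fix $x_0\in X$. An infinite order element $g$ translates its \emph{axis}, the flow line from $g^-$ to $g^+$, by an amount $\ell_0[g]$. This is the stable length of the pseudometric $d(xx_0,yx_0)$ on $\G$.

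A \emph{segment} is an oriented piece $I=\vg_{[0,T]}v$ of a flow line, with $T\ge0$. It has length $|I|=T$ and endpoints $I^-=v$ and $I^+=\vg_Tv$. Two segments are \emph{$A$-close} if their initial points are within $A$ and so are their terminal points. A segment is \emph{closed} if it runs from $v$ to $gv$ on the axis of some $g$. The integral of a potential $F$ over such a segment is the \emph{period} $\ell_F[g]$. We write $\|F\|$ for the supremum norm and
\[
\omega_F(r)=\sup\{|F(v)-F(w)|:d(v,w)\le r\}.
\]
Thus $F$ is $\omega$-continuous when $\omega_F(r)\le C\omega(r^a)$ for $r\le1$.

\subsection{Comparing segments}

\begin{lemma}\label{lem:close}
There is $A_0$ such that for all $x,y\in X$ some closed segment $I_{xy}$ has $d(x,I_{xy}^-)\le A_0$ and $d(y,I_{xy}^+)\le A_0$.
\end{lemma}

\begin{proof}
We may assume that $x=x_0$ and $y=ux_0$ with $u\in\G$. It suffices to find $g$ of infinite order with $|u^{-1}g|$ and $\gpr{g^-}{g^+}$ bounded. Take infinite order elements $h_1,h_2,h_3$ with six distinct fixed points. There is $A$, independent of $u$ and $n$, such that each of the inequalities $\gpr{u^{-1}}{h_i^n}\le A$ and $\gpr{h_i^{-n}}{u}\le A$ fails for at most one $i$. Fix a large $n$ and choose $i$ satisfying both. If $|u|$ is large, $g=uh_i^n$ works by the local-to-global property. Otherwise take $g=h_1$.
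\end{proof}

Together with \eqref{eq:axis}, this shows that $\psi\in\calH_\G$ lies in $\calH_\G^{++}$ as soon as $\inf\ell_\psi/\ell_0>0$.

\begin{lemma}\label{lem:product}
For each $A$ there is $C$ with the following property. If $T\ge C$ and the segments $\vg_{[-T,T]}v$ and $\vg_{[-T,T]}w$ are $A$-close, then there are $u\in X$ and $|s|\le C$ with
\begin{align*}
d(\vg_tu,\vg_tv)&\le Ce^{-\lambda(T-t)}\quad\text{for }t\le T,\\
d(\vg_tu,\vg_{t+s}w)&\le Ce^{-\lambda(T+t)}\quad\text{for }t\ge -T.
\end{align*}
In particular $d(\vg_tv,\vg_{t+s}w)\le 2Ce^{-\lambda(T-|t|)}$ for $|t|\le T$.
\end{lemma}

\begin{proof}
For large $T$, hyperbolicity shows that $v^-\ne w^+$ and that the flow line from $v^-$ to $w^+$ passes at bounded distance from $\vg_Tv$. By (F3), conjugated by $\iota$ and applied at time $T$, a point $u$ on this line satisfies the first estimate. Then $d(\vg_{-T}u,\vg_{-T}w)$ is bounded, and (F3) at time $-T$ gives the second.
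\end{proof}

\begin{lemma}\label{lem:compare}
There is $C$ such that for every potential $F$, every $D\ge0$ and all $D$-close segments $I,I'$,
\[
\Big|\int_IF-\int_{I'}F\Big|\le C\|F\|(D+1)+2\int_0^{|I|}\omega_F(Ce^{-\lambda t})\,dt.
\]
\end{lemma}

\begin{proof}
This is clear if $|I|\le C(D+1)$. Otherwise, by hyperbolicity, we can delete pieces of length $O(D+1)$ from the ends of $I$ and $I'$ to obtain two $A$-close segments of equal length, where $A$ depends only on $X$. Now apply Lemma~\ref{lem:product}.
\end{proof}

\begin{lemma}\label{lem:average}
Let $F$ be a potential and $F^T=\frac1T\int_0^TF\circ\vg_t\,dt$. Then $\ell_{F^T}=\ell_F$, and $F^T$ is $\omega$-continuous if $F$ is. For every $\varepsilon>0$ and all large $T$,
\[
\inf(\ell_F/\ell_0)-\varepsilon\le F^T\le\sup(\ell_F/\ell_0)+\varepsilon .
\]
\end{lemma}

\begin{proof}
Composition with $\vg_t$ preserves periods, and the regularity follows from (F2). Every segment of length $T$ is $A_0$-close to a closed segment, whose length is $T+O(1)$. By Lemma~\ref{lem:compare} the integrals of $F$ over the two differ by $o(T)$, uniformly.
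\end{proof}

\subsection{Reparameterizations}
The period of a reparameterization $\Psi$ is defined by $\Psi_{\sfL_\Psi[g]}v=gv$ for $v$ on the axis of $g$. Conjugacies are equivariant homeomorphisms preserving each flow line. We call $\Psi'$ \emph{weakly conjugate} to $\Psi$ if it is a locally uniform limit of conjugates of $\Psi$, and we call $\Psi$ \emph{reversible} if $\Psi_t\iota=\iota\Psi_{-t}$. For torsion-free groups these are the notions of \cite{CMR}, lifted to $X$.

Define the continuous function $k_\Psi$ by $\vg_tv=\Psi_{k_\Psi(v,t)}v$. Then $F$ generates $\Psi$ when $k_\Psi(v,t)=\int_0^tF(\vg_sv)\,ds$, and in that case $\sfL_\Psi=\ell_F$. The next lemma is in \cite{Tho} and \cite[Section~5.1]{CMR}. We recall the proof to show that torsion plays no role.

\begin{lemma}\label{lem:par}
Every reparameterization is conjugate to one generated by a positive potential. Two reparameterizations are weakly conjugate if and only if they have the same periods.
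\end{lemma}

\begin{proof}
If $k_{\Psi'}(v,t)=k_\Psi(v,t)+U(\vg_tv)-U(v)$ for a potential $U$, then $v\mapsto\Psi_{U(v)}v$ conjugates $\Psi'$ to $\Psi$. This applies to the flow $\Psi'$ generated by $k_\Psi(\cdot,1)$, with $U=\int_0^1k_\Psi(\cdot,s)\,ds$.

Weak conjugacy preserves periods. Conversely, let $F,F'$ be positive with $\ell_F=\ell_{F'}$. By Lemma~\ref{lem:average} the potentials $F'+(F-F')^T$ converge uniformly to $F'$. Each differs from $F$ by the derivative of a potential along the flow, so for large $T$ it generates a conjugate of the flow generated by $F$.
\end{proof}

If $\Psi$ is H\"older then so is $k_\Psi(\cdot,1)$, and a positive H\"older potential generates a H\"older flow. Hence $\Par^h=\Par^\omega$ for $\omega(r)=r$.

\section{Construction of the dictionary}\label{sec:dict}

\subsection{Dictionary (potentials $\Rightarrow$ pseudometrics)}
The goal of this subsection is the following.

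\begin{proposition}\label{prop:metric}
Let $F$ be a positive $\omega$-continuous potential. There is a left-invariant pseudometric $\psi$ on $\G$, quasi-isometric to the word metric, such that $\ell_\psi=\ell_F$ and both $\psi$ and $\hat\psi$ have $\omega$-continuous Busemann functions. Moreover:
\begin{enumerate}
\item $\ell_F$ is a norm limit of stable lengths of elements of $\calH_\G^{++}$;
\item if $\omega$ is Dini, then $\psi\in\calH_\G^{++}$; and,
\item if $F$ is H\"older, then $\psi$ is strongly hyperbolic.
\end{enumerate}
\end{proposition}

We first treat Lipschitz potentials. For a function $\rho$ on $X\times X$ put
\[
[x,x';y,y']_\rho=\rho(x,y)+\rho(x',y')-\rho(x,y')-\rho(x',y).
\]
The \emph{bridge} $B(x,x';y,y')$ is the number
\[
\tfrac12\big(\min\{d(x,y)+d(x',y'),\,d(x,y')+d(x',y)\}-d(x,x')-d(y,y')\big).
\]
It is $1$-Lipschitz in each variable, and it is at most each of the four distances from $\{x,x'\}$ to $\{y,y'\}$. When it is nonnegative, it equals, up to a bounded error, the length of the edge that separates these two pairs in an approximating tree.

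\begin{lemma}\label{lem:lip}
For every $\Lambda\ge1$ there are $M,b>0$ with the following property. Let $S\ge1$, and let $G$ be a potential with $1\le G\le\Lambda$ and $\Lip(G)\le e^S$. Then there is a $\G$-invariant pseudometric $\rho$ on $X$ such that
\begin{enumerate}
\item[(i)] $d\le\rho\le Md$;
\item[(ii)] $|\rho(I^-,I^+)-\int_IG|\le MS$ for every segment $I$; and,
\item[(iii)] $|[x,x';y,y']_\rho|\le Me^{-bR}$ whenever $B(x,x';y,y')\ge R\ge MS$.
\end{enumerate}
\end{lemma}

The point is that the bounds in (i) and (iii) do not grow with $S$.

\begin{proof}
Constants in this proof depend only on $X$ and $\Lambda$. Since $\omega_G(r)\le\min\{\Lambda,e^Sr\}$, Lemma~\ref{lem:compare} gives $C_0$ such that
\begin{equation}\label{eq:C0}
\Big|\int_IG-\int_{I'}G\Big|\le C_0(D+S)\qquad\text{for $D$-close }I,I'.
\end{equation}
Put $m=C_0+\Lambda+1$ and define
\[
\cost(x,I,y)=m\,d(x,I^-)+\int_IG+m\,d(I^+,y),\qquad K(x,y)=\inf_I\cost(x,I,y).
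\]
The function $K$ is $\G$-invariant and $m$-Lipschitz in each variable, and $d\le K\le md$.

Let $I_{xy}$ be as in Lemma~\ref{lem:close}. Then $K(x,y)\le\int_{I_{xy}}G+2mA_0$. On the other hand, \eqref{eq:C0} gives for every segment $I$
\[
\cost(x,I,y)\ge d(x,I^-)+d(I^+,y)+\int_{I_{xy}}G-CS .
\]
Hence the infimum is attained, the endpoints of a minimizer are within $CS$ of $x$ and $y$, and
\begin{equation}\label{eq:K}
\Big|K(x,y)-\int_{I_{xy}}G\Big|\le CS .
\end{equation}

Triangles are thin, so $I_{xz}$ splits into two pieces that are uniformly close to an initial piece of $I_{xy}$ and to a terminal piece of $I_{yz}$. As $G>0$, \eqref{eq:C0} and \eqref{eq:K} yield $K(x,z)\le K(x,y)+K(y,z)+C_1S$. Define
\[
\rho=\min\{md,\;K+C_1S\}.
\]
This satisfies the triangle inequality, by the last estimate and the Lipschitz property of $K$. Item (i) is clear. Item (ii) follows from $K\le\rho\le K+C_1S$, \eqref{eq:C0} and \eqref{eq:K}.

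Since $K\le\Lambda d+C$ and $m\ge\Lambda+1$, we have $\rho(x,y)=K(x,y)+C_1S$ when $d(x,y)\ge CS$. So for large $M$ it suffices to prove (iii) for $K$. Let $I$ and $I'$ be minimizers for $(x,y)$ and $(x',y')$. For large $M$ their endpoints have bridge at least $R/2$. Hence they contain uniformly close subsegments $\vg_{[-T,T]}v$ and $\vg_{[-T,T]}w$ with $T\ge R/5$.

Apply Lemma~\ref{lem:product} to $(v,w)$ to obtain $u$ and $s$, and replace $w$ by $\vg_sw$. Then apply it to $(w,v)$ to obtain $u'$ and $s'$. Both $d(v,w)$ and $d(w,\vg_{s'}v)$ are at most $Ce^{-\lambda T}$, so $|s'|\le Ce^{-\lambda T}$. Write $I=\vg_{[-p,q]}v$ and $I'=\vg_{[-p',q']}w$, and exchange their ends by setting
\[
J=\vg_{[-p,q']}u,\qquad J'=\vg_{[-p',q-s']}u' .
\]
For $t\le0$ the points $\vg_tu$ and $\vg_tu'$ are within $Ce^{-\lambda(T+|t|)}$ of $\vg_tv$ and $\vg_tw$, respectively. For $t\ge0$ they are within that distance of $\vg_tw$ and $\vg_{t+s'}v$. Integrating, we get
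\[
\cost(x,J,y')+\cost(x',J',y)\le K(x,y)+K(x',y')+Ce^{S-\lambda T}.
\]
For large $M$ the error is at most $Ce^{-\lambda R/10}$. This bounds $[x,x';y,y']_K$ from below, and exchanging $y$ with $y'$ bounds it from above.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:metric}]
After rescaling we may assume $F\ge2$. For $S\ge1$ let
\[
F_{[S]}(v)=\inf_{w\in X}\big(F(w)+e^Sd(v,w)\big).
\]
This is an $e^S$-Lipschitz potential, it is non-decreasing in $S$, and
\[
2\le F_{[S]}\le F,\qquad\|F-F_{[S]}\|\le\omega_F(\|F\|e^{-S}).
\]
For $j\ge0$ let $S_j$ be the least positive integer with $\|F-F_{[S_j]}\|\le2^{-j}$. Put
\[
G_0=F_{[S_0]}-1,\qquad G_j=1+2^j(F_{[S_j]}-F_{[S_{j-1}]})\quad(j\ge1).
\]
Then $F=\sum_{j\ge0}2^{-j}G_j$ and $1\le G_j\le\Lambda:=\max\{3,\|F\|\}$. Also $\Lip(G_j)\le e^{T_j}$, where $T_j=S_j+j+1$. Let $\rho_j$ be given by Lemma~\ref{lem:lip} for $G_j$ and $S=T_j$, and set
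\[
\rho=\sum_{j\ge0}2^{-j}\rho_j,\qquad\psi(x,y)=\rho(xx_0,yx_0).
\]
By (i), $\rho$ is a pseudometric with $2d\le\rho\le2Md$.

Suppose that an invariant pseudometric comparable to $d$ is, along segments, at bounded distance from the integral of a potential. Then its restriction to $\G x_0$ satisfies \eqref{eq:defect}, as one sees by cutting $I_{xx_0,zx_0}$ at a point near $yx_0$. So by (ii) each $\rho_j$ restricts to an element of $\calH_\G^{++}$ with stable length $\ell_{G_j}$. By (i) we can sum over $j$, which gives $\ell_\psi=\ell_F$ and item (1).

\emph{Busemann functions.} Let $\tau(R)=\sum_{j:\,MT_j>R}2^{-j}$. We claim that
\begin{equation}\label{eq:tail}
\tau(R)\le C\omega(e^{-aR})\qquad\text{for }R\ge0.
\end{equation}
We may assume that $R$ is large. Let $j$ be the first index in the sum, so that $\tau(R)=2^{1-j}$. If $j+1>R/(2M)$, then $\tau(R)$ is exponentially small. Otherwise $S_j>R/(2M)$, and minimality of $S_j$ gives $2^{-j}\le\omega_F(\|F\|e^{1-R/(2M)})$. In both cases \eqref{eq:tail} follows.

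Suppose that $B(x,x';y,y')\ge R\ge0$. Using (iii) when $MT_j\le R$ and (i) otherwise, we obtain
\[
|[x,x';y,y']_\rho|\le2Me^{-bR}+2M\tau(R)\min\{d(x,x'),d(y,y')\}.
\]
For fixed $g\in\G$ and all $y,y'\in\G$ we have $B(gx_0,x_0;yx_0,y'x_0)\ge\gpr{y}{y'}/C-C_g$, and $B$ is symmetric in the two pairs. Hence $\psi$ and $\hat\psi$ have $\omega$-continuous Busemann functions.

\emph{Item (2).} If $\omega$ is Dini, then \eqref{eq:tail} gives $\sum_j2^{-j}MT_j=\int_0^\infty\tau(R)\,dR<\infty$. By (ii), $\rho(I^-,I^+)-\int_IF$ is bounded, so $\psi\in\calH_\G^{++}$.

\emph{Item (3).} Now $\tau(R)\le Ce^{-aR}$, and $\psi\in\calH_\G^{++}$ by item (2). Let $B(x,x';y,y')\ge R\ge0$. The four segments $I_{xy},I_{xy'},I_{x'y},I_{x'y'}$ pass uniformly close to one point, so (i) and (ii) give $|[x,x';y,y']_{\rho_j}|\le CT_j$. Using this bound when $MT_j>R$, we get
\begin{equation}\label{eq:four}
|[x,x';y,y']_\rho|\le2Me^{-bR}+C\Big(R\tau(R)+\int_R^\infty\tau\Big)\le Ce^{-aR}.
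\end{equation}

We conclude as in \cite[Lemma~6.2]{NS}, taking care of the asymmetry. Let $p=\gpr{x}{y}_w^\psi$, $q=\gpr{y}{z}_w^\psi$ and $r=\gpr{x}{z}_w^\psi$, and suppose $p\le q$. By \eqref{eq:center} we have $p-r\le C$. If $q-p$ is large, then \eqref{eq:center} shows that geodesics $[w,x]$ and $[y,z]$ are at $\bar\psi$-distance $q-p+O(1)$. So the corresponding bridge in $X$ is at least $(q-p)/C-C$. Since $2(p-r)=[w,x;y,z]_\psi$, in all cases \eqref{eq:four} gives $p-r\le Ce^{-a(q-p)}$. For $\eta\le\min\{a,1/(2C)\}$ we deduce
\[
\eta(p-r)\le\tfrac12e^{-\eta(q-p)}\le\log(1+e^{-\eta(q-p)}),
\]
which is \eqref{eq:strong}. If $q\le p$, argue in the same way with $2(q-r)=[y,x;w,z]_\psi$.
\end{proof}

\subsection{Dictionary (pseudometrics $\Rightarrow$ cocycles $\Rightarrow$ potentials)}
Fix a compactly supported Lipschitz function $\chi\ge0$ on $X$ such that the translates $\chi_g(v)=\chi(g^{-1}v)$ satisfy $\sum_{g\in\G}\chi_g=1$.

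\begin{proof}[Proof of Theorem~\ref{B}]
The implication (a)$\Rightarrow$(b) is Proposition~\ref{prop:metric}.

Assume (b). The function $\sigma(g,y)=\psi(g^{-1},y)-\psi(o,y)$ on $\G\times\G$ satisfies the cocycle identity, so its boundary values form an $\omega$-continuous cocycle. Its periods are
\[
\sigma(g,g^+)=\lim_n\big(\psi(o,g^{n+1})-\psi(o,g^n)\big)=\ell_\psi[g].
\]
This proves (c).

Assume (c), with cocycle $\sigma$, and put $U(v)=-\sum_g\chi_g(v)\sigma(g^{-1},v^+)$. The cocycle identity gives $U(hv)=U(v)+\sigma(h,v^+)$. Hence $F=U\circ\vg_1-U$ is a potential. For $v$ on the axis of $g$,
\[
\ell_F[g]=\int_0^1\big(U(g\vg_tv)-U(\vg_tv)\big)\,dt=\sigma(g,g^+).
\]
By (F2), two points at distance $r$ stay within distance $1$ for a time at least $\kappa^{-1}\log(1/r)-C$. So on compact sets $\gpr{v^+}{w^+}\ge a\log(1/d(v,w))-C$, and $F$ is $\omega$-continuous. By Lemma~\ref{lem:average}, $F^T$ is positive for large $T$. This proves (a).

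If $\ell$ is symmetric, replace the potential $F$ in (a) by $(F+F\circ\iota)/2$, and the pseudometric of Proposition~\ref{prop:metric} by $(\psi+\hat\psi)/2$.
\end{proof}

\subsection{Dictionary ($\calH_\G\Rightarrow$ potentials)}
Given $\psi\in\calH_\G$ and $T\ge0$, define the potential
\[
P_T(v)=\sum_{g,h\in\G}\chi_g(v)\chi_h(\vg_Tv)\psi(g,h).
\]
If $gx_0$ and $hx_0$ are at bounded distance from $v$ and $\vg_Tv$, then $P_T(v)=\psi(g,h)+O(1)$. So \eqref{eq:defect} and the Morse lemma give $D$ with
\begin{equation}\label{eq:add}
\|P_{S+T}-P_S-P_T\circ\vg_S\|\le D\qquad\text{for }S,T\ge0.
\end{equation}
On the axis of $g$ we have $P_T/T\to\ell_\psi[g]/\ell_0[g]$ uniformly. Hence the periods of $P_T/T$ converge pointwise to $\ell_\psi$. Finally, the sum defining $P_T(v)$ has a bounded number of nonzero terms, and $\psi(g,h)=O(1+T)$ in each. So (F2) gives
\begin{equation}\label{eq:lipP}
\Lip(P_T)\le e^{CT}\qquad\text{for }T\ge1.
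\end{equation}

\begin{proposition}\label{prop:log}
For every $\psi\in\calH_\G$ there is a potential $F$ with $\ell_F=\ell_\psi$ and $\omega_F(r)\le C/\log(e/r)$ for $r\le1$. If $\psi\in\calH_\G^{++}$, then $F$ can be taken positive.
\end{proposition}

\begin{proof}
Put
\[
H_k=2^{-k-1}\big(P_{2^{k+1}}-P_{2^k}-P_{2^k}\circ\vg_{2^k}\big),\qquad F=P_1+\sum_{k\ge0}H_k .
\]
By \eqref{eq:add}, $\|H_k\|\le2^{-k-1}D$. The partial sum $P_1+\sum_{k<n}H_k$ has the same periods as $2^{-n}P_{2^n}$, so $\ell_F=\ell_\psi$. By \eqref{eq:lipP} and (F2) this partial sum is $e^{C2^n}$-Lipschitz. Hence
\[
\omega_F(r)\le e^{C2^n}r+2^{1-n}D .
\]
For small $r$, the largest $n$ with $C2^n\le\frac12\log(1/r)$ gives the stated bound. Positivity follows from Lemma~\ref{lem:average}.
\end{proof}

\begin{definition}\label{def:dist}
A family of potentials has \emph{uniformly bounded distortion} if for every $A$ there is $C$ such that $|\int_IF-\int_{I'}F|\le C$ for all $F$ in the family and all $A$-close segments $I,I'$.
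\end{definition}

\begin{proposition}\label{prop:dist}
Suppose $\inf\ell/\ell_0>0$. Then $\ell=\ell_\psi$ for some $\psi\in\calH_\G^{++}$ if and only if $\ell$ is the pointwise limit of $\ell_{F_n}$ for a sequence of positive H\"older potentials $F_n$ with uniformly bounded distortion.
\end{proposition}

\begin{proof}
Suppose that the $F_n$ exist. For $x,y\in\G$ let $\psi_n(x,y)$ be the integral of $F_n$ over $I_{x_0,\,x^{-1}yx_0}$. By uniformly bounded distortion, the $\psi_n$ satisfy \eqref{eq:defect} with constants independent of $n$. Comparison with a segment of length zero shows that they are pointwise bounded. So a subsequence converges pointwise to some $\psi\in\calH_\G$. Comparison with the axis of $g$ gives
\[
|\psi_n(o,g^k)-k\ell_{F_n}[g]|\le C_g\qquad\text{for all }n,k\ge1.
\]
Hence $\ell_\psi=\ell$, and therefore $\psi\in\calH_\G^{++}$.

Conversely, given $\psi\in\calH_\G^{++}$, put
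\[
F_n=\frac1n\sum_{k=n+1}^{2n}(P_k-P_{k-1}\circ\vg_1).
\]
Then $\Lip(F_n)\le e^{C_2n}$ for some $C_2$. Also $F_n$ has the same periods as $(P_{2n}-P_n)/n$, so $\ell_{F_n}\to\ell_\psi$.

Fix $v$ and write $\alpha(s,t)=P_{t-s}(\vg_sv)$. Let $1\le N\le n$ be an integer and put $p_r=\min\{r,N\}$. Exchanging the order of summation and telescoping in $i$, we get
\begin{align*}
\sum_{i=0}^{N-1}F_n(\vg_iv)
&=\frac1n\sum_{i=0}^{N-1}\;\sum_{t=i+n+1}^{i+2n}\big(\alpha(i,t)-\alpha(i+1,t)\big)\\
&=\frac1n\sum_{r=1}^{n}\big(\alpha(0,n+r)-\alpha(p_r,n+r)\\
&\hspace{6em}+\alpha(p_r,2n+r)-\alpha(N,2n+r)\big).
\end{align*}
By \eqref{eq:add} this is within $3D$ of $P_N(v)$. In particular $\sup_n\|F_n\|<\infty$. Now integrate over the starting points $\vg_sv$, $0\le s\le1$, and cut a general segment into pieces of length at most $n$. This gives
\begin{equation}\label{eq:short}
\Big|\int_IF_n-P_{|I|}(I^-)\Big|\le C\big(1+|I|/n\big)\qquad\text{for all $I$ and $n$}.
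\end{equation}

Let $I,I'$ be $A$-close and put $L=C_2n/\lambda$. If $|I|\le2L+C_A$, then \eqref{eq:short} bounds $|\int_IF_n-\int_{I'}F_n|$ in terms of $A$ alone. Otherwise, synchronize the two segments by Lemma~\ref{lem:product}. The end pieces of length $L$ contribute a bounded amount by \eqref{eq:short}, and the middle pieces contribute at most $C_Ae^{C_2n-\lambda L}=C_A$. So the $F_n$ have uniformly bounded distortion.

Finally, $\inf P_T\to\infty$. By \eqref{eq:short} there is $T$ such that $F_n^T>0$ for all $n\ge T$. Replacing $F_n$ by $F_n^T$ changes integrals over segments by at most $T\|F_n\|$, so the distortion remains uniformly bounded.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}

\begin{proof}
Every potential $F$ is $\omega$-continuous for $\omega(r)=\omega_F(r)+r$. So Lemma~\ref{lem:par} and Proposition~\ref{prop:metric}(1) show that $\Theta$ is well defined and injective.

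Let $\ell$ represent a point of $\MC(\scrH_\G^{++})$. Choose $\psi_n\in\calH_\G^{++}$ with $\ell_{\psi_n}\to\ell$ and $\|\ell_{\psi_{n+1}}-\ell_{\psi_n}\|<2^{-n}$ for $n\ge1$. By Proposition~\ref{prop:log} and Lemma~\ref{lem:average}, there are potentials $E_n$ with periods $\ell_{\psi_{n+1}}-\ell_{\psi_n}$ and $\|E_n\|\le2^{-n}$. There is also a potential $E_0$ with periods $\ell_{\psi_1}$. Then $F=\sum_{n\ge0}E_n$ has periods $\ell$, and $F^T>0$ for large $T$. So $\Theta$ is surjective.

The set $\MC(\scrD_\G)$ consists of the symmetric classes in $\MC(\scrH_\G^{++})$, since one can symmetrize an approximating sequence. Reversible reparameterizations have symmetric periods, and the converse is the last assertion of Theorem~\ref{B}. This proves item (1).

One inclusion in item (2) follows from Proposition~\ref{prop:metric}. For the other, let $\psi\in\calH_\G^{++}$ be a strongly hyperbolic pseudometric and fix $g$. Then $\psi(g,y)-\psi(o,y)=\psi(g,o)-2\gpr{g}{y}_o^\psi$, and $\gpr{g}{y}_o^\psi$ is bounded in $y$. By \eqref{eq:strong} and \eqref{eq:center},
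\[
\big|e^{-\eta\gpr{g}{y}_o^\psi}-e^{-\eta\gpr{g}{z}_o^\psi}\big|\le Ce^{-a\gpr{y}{z}} .
\]
So the Busemann functions of $\psi$ are H\"older, and Theorem~\ref{B} applies with $\omega(r)=r$. Item (3) is Proposition~\ref{prop:dist}.
\end{proof}

\begin{corollary}\label{cor:MC}
The points of $\MC(\scrH_\G^{++})$ are exactly the classes of $\ell_\psi$, where $\psi$ is a left-invariant pseudometric that is quasi-isometric to the word metric and whose Busemann functions extend continuously to $\G\cup\pG$.
\end{corollary}

\begin{proof}
Every point has this form by Theorems~\ref{A} and~\ref{B}. Conversely, for such a $\psi$, compactness gives a modulus $\omega$ for which the Busemann functions of the finitely many generators are $\omega$-continuous. By the cocycle identity all its Busemann functions are $\omega$-continuous, and Theorems~\ref{B} and~\ref{A} apply.
\end{proof}

\section{Sharpness and examples}\label{sec:sharp}

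If $\liminf_{r\to0}\omega(r)\log(1/r)=0$, then monotonicity of $\omega$ gives
\begin{equation}\label{eq:small}
\liminf_{n\to\infty}n\,\omega(e^{-an})=0\qquad\text{for every }a>0.
\end{equation}
We exploit this through the following approximate formula for periods.

\begin{lemma}\label{lem:cyclic}
Let $\sigma$ be an $\omega$-continuous cocycle. There is $a>0$, and for each $A$ there is $C$, with the following property. Let $g_i\in\G$ and $\xi_i\in\pG$, for $i\in\Z/m\Z$, satisfy $\gpr{g_i^{-1}}{g_{i+1}}\le A$ and $\gpr{g_i}{\xi_i}\ge R\ge C$. Then $g_1\cdots g_m$ has infinite order and
\[
\Big|\sfL_\sigma[g_1\cdots g_m]-\sum_i\sigma(g_i,\xi_{i+1})\Big|\le C\omega(e^{-aR})\sum_i|g_i| .
\]
\end{lemma}

\begin{proof}
By the local-to-global property, the periodic path with steps $g_i$ is a quasigeodesic. The attracting point $\zeta_i$ of $g_ig_{i+1}\cdots g_{i+m-1}$ satisfies $\gpr{g_i}{\zeta_i}\ge|g_i|-C$. Thus $\gpr{\xi_i}{\zeta_i}\ge R-C$, and both $\gpr{g_i^{-1}}{\xi_{i+1}}$ and $\gpr{g_i^{-1}}{\zeta_{i+1}}$ are bounded. Since $\zeta_i=g_i\zeta_{i+1}$, the period equals $\sum_i\sigma(g_i,\zeta_{i+1})$.

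Write $g_i=s_1\cdots s_k$ as a geodesic word and put $u_j=s_{j+1}\cdots s_k$, so that $\sigma(g_i,\cdot)=\sum_j\sigma(s_j,u_j\,\cdot)$. The point $u_j^{-1}$ lies on a geodesic from $o$ to $g_i^{-1}$. So for $\xi=\xi_{i+1}$ and $\zeta=\zeta_{i+1}$,
\[
\gpr{u_j\xi}{u_j\zeta}=\gpr{\xi}{\zeta}+|u_j|-\gpr{u_j^{-1}}{\xi}-\gpr{u_j^{-1}}{\zeta}+O(1)\ge R-C .
\]
The lemma follows from the $\omega$-continuity of the finitely many functions $\sigma(s,\cdot)$, with $s$ a generator.
\end{proof}

\subsection{Integer periods}
We need a topological fact; compare \cite[Lemma~3.3]{GMM}.

\begin{lemma}\label{lem:path}
If $\G$ is not virtually free, there are an infinite order element $g$ and a path in $\pG\setminus\{g^-,g^+\}$ from some point $\xi_0$ to $g\xi_0$.
\end{lemma}

\begin{proof}
By Stallings' theorem and accessibility \cite{Dun}, $\G$ has a one-ended quasiconvex subgroup $H$. Its boundary $\partial H\subset\pG$ is connected and locally connected \cite{BM,Bow,Swa}, hence arcwise connected and locally path-connected. Take $h\in H$ of infinite order and an arc in $\partial H$ from $h^-$ to $h^+$. The interior of the arc lies in a component $V$ of $\partial H\setminus\{h^\pm\}$.

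The complement in $\partial H$ of two disjoint open neighborhoods of $h^-$ and $h^+$ is compact and meets every such arc. So it meets every $h^kV$. Components are open, so it meets only finitely many of them. Hence $h^kV=V$ for some $k\ge1$. Since $V$ is path-connected, we can take $g=h^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
The stable lengths of a word metric are rational with bounded denominators \cite{Del}. So Proposition~\ref{prop:log}, applied to a multiple of a word metric, proves that the condition is sufficient.

For the converse, assume \eqref{eq:small} and suppose that an $\omega$-continuous reparameterization has integer periods. By Theorem~\ref{B} some $\omega$-continuous cocycle $\sigma$ has positive integer periods. Let $g$ and $\xi_0$ be as in Lemma~\ref{lem:path}, and let $J$ be the image of the path. Choose an infinite order element $h$ with no fixed point in common with $g$. Define
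\[
Q_n(\xi)=\sigma(g^n,\xi)-\sigma(g^{-n},\xi),\qquad q_n=\sigma(h^n,g^+)-\sigma(h^n,g^-).
\]
We claim that for all large $n$ and all $\xi\in J$,
\begin{equation}\label{eq:near}
\operatorname{dist}(Q_n(\xi)+q_n,\Z)\le\delta_n:=Cn\,\omega(e^{-an}).
\end{equation}

Let $y_0$ be the point at distance $n$ from $o$ on a geodesic ray to $\xi$. Since $h^+\ne gh^+$, one of $\gpr{y_0^{-1}}{h^+}$ and $\gpr{y_0^{-1}}{gh^+}$ is bounded by a fixed constant. Accordingly put $y=y_0$ or $y=y_0g$. Then
\[
|y|\le n+C,\qquad\gpr{y}{\xi}\ge n-C,\qquad\gpr{y^{-1}}{h^n}\le C.
\]
The products $\gpr{g^{\mp n}}{y}$ are bounded because $J$ is compact and avoids $g^\pm$. The products $\gpr{h^{-n}}{g^{\pm n}}$ are bounded by the choice of $h$. So Lemma~\ref{lem:cyclic} applies to $(g^{\pm n},y,h^n)$ and the points $(g^\pm,\xi,h^+)$, with $R$ proportional to $n$. It gives
\[
\sfL_\sigma[g^{\pm n}yh^n]=\sigma(g^{\pm n},\xi)+\sigma(y,h^+)+\sigma(h^n,g^\pm)+O\big(n\,\omega(e^{-an})\big).
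\]
Both periods are integers. Subtracting the two identities proves \eqref{eq:near}.

The function $Q_n$ is continuous and $J$ is connected. So $|Q_n(g\xi_0)-Q_n(\xi_0)|\le2\delta_n$ whenever $\delta_n<1/2$, and $\delta_n\to0$ along a subsequence by \eqref{eq:small}. But the cocycle identity gives
\[
Q_n(g\xi_0)-Q_n(\xi_0)=\sigma(g,g^n\xi_0)+\sigma(g^{-1},g^{1-n}\xi_0)\longrightarrow\sfL_\sigma[g]+\sfL_\sigma[g^{-1}]>0,
\]
a contradiction.
\end{proof}

Taking $\omega(r)=\omega_F(r)+r$ gives the lower bound stated after Theorem~\ref{D}. By Lemma~\ref{lem:average} it holds whether or not $F$ is positive.

\subsection{Virtually free groups}
Integer periods give no obstruction for these groups, so we need a different example.

\begin{proposition}\label{prop:tree}
If $\G$ is virtually free, there is $\psi\in\calD_\G$ such that $[\psi]\notin\Theta(\Par^\omega)$ for every modulus $\omega$ satisfying \eqref{eq:small}.
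\end{proposition}

\begin{proof}
Let $\G$ act properly and cocompactly on a locally finite simplicial tree $\mathcal T$. Let $g$ have infinite order, with axis $Y\subset\mathcal T$ and translation length $t$, and fix a vertex $p\in Y$. By properness, boundedly many translates of $Y$ pass through each point, and distinct translates overlap in uniformly bounded length. For a large constant $s_0$ put $W=\{s\ge s_0:\lfloor s/t\rfloor\text{ is even}\}$. Let $\varphi(x,y)$ be the number of translates of $Y$ whose intersection with $[xp,yp]$ has length in $W$.

This count is additive up to a bounded error when a geodesic of $\mathcal T$ is cut at a point, since only the translates through that point are affected. So $\varphi\in\calH_\G$, and $\varphi$ is symmetric and nonnegative. Hence $\varphi(x,y)+d_{\mathcal T}(xp,yp)$ is at bounded distance from some $\psi\in\calD_\G$. For large $s_0$ we have $\varphi(o,g^n)\le1$, so $\ell_\varphi[g]=0$.

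Choose $h$ with $h\{g^\pm\}\cap\{g^\pm\}=\emptyset$ and put $f_n=g^nh$. For large $n$ this element has infinite order, $f_n^-\to h^{-1}g^-$, and $g^{-n}f_n^+\to hg^+$. So the projections of $f_n^-$ and $g^{-n}f_n^+$ to $Y$ are eventually constant. Thus the axis of $f_n$ meets $Y$ in length $nt+c$, with $c$ independent of $n$.

The translation length of $f_n$ is $nt+O(1)$, so the lines $f_n^kY$ cover its axis up to gaps of bounded length. Every other translate of $Y$ therefore meets that axis in bounded length. Taking $s_0$ above this bound, we get $\ell_\varphi[f_n]=\mathbf 1_W(nt+c)$. Hence
\begin{equation}\label{eq:alt}
|\ell_\varphi[f_{n+1}]-\ell_\varphi[f_n]|=1\qquad\text{for all large }n.
\end{equation}

Suppose $[\psi]\in\Theta(\Par^\omega)$. The Busemann cocycle of $\mathcal T$ is locally constant, so by Theorem~\ref{B} we have $\ell_\varphi=\sfL_\sigma$ for an $\omega$-continuous cocycle $\sigma$. Apply Lemma~\ref{lem:cyclic} to $(g^m,g^nhg^n)$, for $m\in\{n,n+1\}$, with both boundary points equal to $g^+$. Since $\sigma(g^m,g^+)=0$, we get
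\[
\ell_\varphi[f_{2n+m}]=\sigma(g^nhg^n,g^+)+O\big(n\,\omega(e^{-an})\big).
\]
Under \eqref{eq:small} this contradicts \eqref{eq:alt}.
\end{proof}

\subsection{Beyond the Dini condition}
The next example is modeled on Hofbauer's potentials \cite{Hof}. It also gives explicit points of $\MC(\scrD_\G)\setminus\scrH_\G^{++}$. In \cite{CMR}, incompleteness of $\scrH_\G^{++}$ is derived from non-uniqueness of equilibrium states.

\begin{proposition}\label{prop:dini}
If $\omega$ is a concave modulus that is not Dini, there is a reversible $\omega$-continuous reparameterization $\Psi$ with $\Theta([\Psi])\notin\scrH_\G^{++}$.
\end{proposition}

\begin{proof}
Extend $\omega$ by $\omega(0)=0$ and $\omega(r)=\omega(1)$ for $r>1$. Fix $g$ of infinite order, and let $Z\subset X$ be the union of the translates of the axes of $g$ and $g^{-1}$. This set is closed and invariant under $\G$, $\vg$ and $\iota$. Put $f(v)=\omega(d(v,Z))$. By concavity $\omega_f\le\omega$, so $1+f$ generates a reversible $\omega$-continuous reparameterization $\Psi$.

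Suppose $\Theta([\Psi])\in\scrH_\G^{++}$. Then $\ell_f=\sfL_\Psi-\ell_0$ equals $\ell_\varphi$ for some $\varphi\in\calH_\G$, and $\ell_\varphi[g]=0$. Choose $h$ with $h^{-1}g^-\notin\{g^\pm\}$. The repelling and attracting points of $g^nh$ converge to $h^{-1}g^-$ and $g^+$. So \eqref{eq:axis} gives
\[
\ell_f[g^nh]=\varphi(o,g^nh)+O(1)=\varphi(o,g^n)+O(1)=O(1).
\]

Let $v$ lie on the flow line from $h^{-1}g^-$ to $g^+$. Then $v\notin Z$, because an axis ending at $g^+$ starts at $g^-$. The point $v$ is a limit of points on the axes of $g^nh$, and $\ell_0[g^nh]\to\infty$. Since $f\ge0$, it follows that
\[
\int_0^\infty f(\vg_tv)\,dt\le\liminf_n\ell_f[g^nh]<\infty .
\]
By (F2), $d(\vg_tv,Z)\ge e^{-\kappa t}/C$. Hence $\int_0^\infty\omega(e^{-\kappa t}/C)\,dt<\infty$, which is the Dini condition. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
In item (1), the condition is sufficient by Proposition~\ref{prop:log}. It is necessary by Proposition~\ref{prop:tree} if $\G$ is virtually free, and otherwise by Theorem~\ref{D} applied to a multiple of a word metric. Item (2) follows from Propositions~\ref{prop:metric}(2) and~\ref{prop:dini}. All the counterexamples are symmetric, and the positive statements pass to the symmetric setting by averaging $F$ with $F\circ\iota$ and $\psi$ with $\hat\psi$.
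\end{proof}

\end{document}
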